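\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\herm}{^{\mathsf H}}
\newcommand{\coh}{_{\mathsf{coh}}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\mi}{I}
\DeclareMathOperator{\en}{h}
\DeclareMathOperator{\Ent}{H}
\DeclareMathOperator{\KL}{D}
\DeclareMathOperator{\Diag}{\mathcal{D}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On the Capacity of Unknown Sparse Block-Fading Channels Beyond the Pre-Log Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the noncoherent capacity of a frequency-selective channel with $S$ active Rayleigh taps at unknown positions, redrawn every $N$ channel uses. Kannu and Schniter showed that its pre-log factor is $1-\alpha$, where $\alpha=S/N$.
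It is first shown that an explicit formula gives the capacity to within $4\alpha\ln(e/\alpha)$ nats, for every SNR, block length, channel length and support prior. No formula in $\alpha$ and the SNR alone has an error of smaller order.
The high-SNR expansion is then determined up to a vanishing term, with the constant given by a concave maximization. The same is done for correlated Rayleigh block fading of any rank, a problem posed by Durisi and B\"olcskei.
Next, for every fading law of finite variance, capacity is determined up to a double-logarithmic term. For stationary fading, the pre-log factor is the probability of a nonzero gain minus the information dimension rate of the fading.
Finally, the cyclic-prefix assumption is removed for channels of length $L\le N-S+1$, a condition that is sharp when $S=L$.
\end{abstract}

\begin{IEEEkeywords}
Fading channels, information dimension, noncoherent capacity, sparse channels.
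\end{IEEEkeywords}

\section{Introduction}

The subject of this paper is the single-antenna block-fading channel
\begin{equation}\label{eq:time}
 y^{(k)}[n]=\sqrt{\rho}\sum_{l=0}^{L-1}h^{(k)}[l]\,x^{(k)}[n-l]+v^{(k)}[n],\qquad 0\le n<N,
\end{equation}
whose taps are known to neither end. Here $k$ counts fading blocks, $\rho$ is the signal-to-noise ratio (SNR), and the noise is i.i.d.\ $\mc{CN}(0,1)$.

We start from the \emph{sparse Rayleigh model} of Kannu and Schniter \cite{KS}. In each block, a support $\mc L$ is drawn from the $S$-element subsets $\mc L_i$ of $\{0,\dots,L-1\}$ with probabilities $\lambda_i$. The taps on $\mc L$ are i.i.d.\ $\mc{CN}(0,1/S)$, the other taps vanish, and the blocks are independent. Both ends know these statistics. We allow any $1\le S\le L\le N$ and write $\alpha=S/N$.

\emph{Notation}: Logarithms are natural, $\ln^{\pm}u=\max(\pm\ln u,0)$, and $\gamma$ is Euler's constant. We write $\Ent$, $\en$, $\mi$ and $\KL$ for entropy, differential entropy, mutual information and relative entropy. The diagonal matrix with diagonal $\vec a$ is $\Diag(\vec a)$, and $\odot$ is the entrywise product. Throughout, $\zeta\sim\mc{CN}(0,1)$, so that $\E\ln|\zeta|^2=-\gamma$.

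\subsection{Preliminaries}

Until Section~\ref{sec:prefix} we follow \cite{KS} in using a cyclic prefix whose duration is not counted. After the unitary discrete Fourier transform $\vec F$, one block of \eqref{eq:time} reads
\begin{equation}\label{eq:freq}
 y_n=\sqrt\rho\,x_ng_n+v_n,\qquad n=1,\dots,N,
\end{equation}
where $\vec g=\sqrt N\vec F\vec h$ and $\vec h$ is the zero-padded tap vector. Let $\vec F_i$ consist of the columns $\mc L_i$ of $\vec F$. Given $\mc L=\mc L_i$, we have $\vec g\sim\mc{CN}(\vec 0,\vec R_i)$, where $\vec R_i=\alpha^{-1}\vec F_i\vec F_i\herm$ has unit diagonal.

The capacity is
\[
 C(\rho)=\frac1N\sup_{\E\|\vec x\|^2\le N}\mi(\vec x;\vec y),
\]
with $\vec x$ independent of the fading. Replacing $\mi(\vec x;\vec y)$ by $\mi(\vec x;\vec y|\mc L)$ defines $C_{\mc L}(\rho)\ge C(\rho)$, the capacity when the receiver knows the support. We put $p_n=|x_n|^2$ and $C\coh(\rho)=\E\ln(1+\rho|\zeta|^2)$. The chain rule gives, for every fading law,
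\begin{equation}\label{eq:chain}
 \mi(\vec x;\vec y)\ge\mi(\vec x;\vec y|\vec g)-\mi(\vec g;\vec y|\vec x).
\end{equation}

\subsection{Existing Results on Noncoherent Channel Capacity}

For Gaussian $\vec g$ with a covariance of rank $Q$, Liang and Veeravalli \cite{LV} proved that
\begin{equation}\label{eq:LV}
 C(\rho)=(1-Q/N)\ln\rho+O(\ln\ln\rho).
\end{equation}
Theorem~1 of \cite{KS} deduces from their work that the sparse Rayleigh model has pre-log factor $1-S/N$, whether or not the support is known.

Expansions with an $o(1)$ remainder are known for $Q=1$ \cite{HM,ZT} and for $Q=N$ \cite{DB}. In particular, Lapidoth and Moser \cite{LM} showed that for $N=1$
\begin{equation}\label{eq:iid}
 C(\rho)=\ln\ln\rho-1-\gamma+o(1).
\end{equation}
Durisi and B\"olcskei \cite{DB} pose the expansion for general rank as an open problem, and we know of no earlier solution.

For Gaussian fading with memory, the pre-log factor under a peak constraint was found in \cite{L05,CV}. For non-Gaussian fading with memory, Koch and Lapidoth \cite{KL} gave a lower bound and noted that the exact value was unknown. Non-Gaussian fading that is constant within independent blocks is treated in \cite{NYG}.

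\subsection{Our Contributions}

We strengthen Theorem~1 of \cite{KS} in four ways.
\begin{enumerate}
\item Theorem~\ref{thm:gap} gives the capacity at \emph{every} SNR, with an error that depends only on $\alpha$ and tends to zero with $\alpha$.
\item Theorem~\ref{thm:offset} gives the high-SNR expansion up to $o(1)$. Corollary~\ref{cor:R} does the same for every covariance matrix in the problem of \cite{DB}.
\item Theorem~\ref{thm:law} applies to \emph{every} fading law of finite variance. It gives the pre-log factor that was unknown in \cite{KL}. At the level of capacity, it also covers four of the five open cases listed in \cite{KS}: nonzero inactive taps, at most $S$ active taps, correlated taps and non-Gaussian taps.
\item Theorem~\ref{thm:prefix} removes the cyclic prefix when $N\ge L+S-1$, and shows that some such condition is needed.
\end{enumerate}

\subsection{Relation to Earlier Techniques}

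Bounding the output entropy by a Gamma-type test density, and signaling with log-uniform power, are techniques of \cite{LM}. Inequality \eqref{eq:chain} is standard, and we use it as in \cite{KL}. That paper also suggested that the non-Gaussian pre-log factor should depend on how well the fading can be predicted from noisy observations. The link between information dimension and mutual information in Gaussian noise is known \cite{WSV}. The input in Theorem~\ref{thm:prefix}(c) is modeled on Prony's method.

\section{Noncoherent Capacity}

The converses in this section use the following form of Peierls' inequality, which separates the subcarriers.

\begin{lemma}\label{lem:det}
Let $\vec U\in\Complex^{N\times S}$ have orthonormal columns, and let $\tau_n=[\vec U\vec U\herm]_{nn}$. For $\epsilon>0$ and $d_1,\dots,d_N\ge0$,
\[
 \ln\det\big(\epsilon\vec I+\vec U\herm\Diag(\vec d)\vec U\big)\ge\sum_n\tau_n\ln(\epsilon+d_n).
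\]
\end{lemma}
\begin{IEEEproof}
Let $\{\vec w_j\}$ be an orthonormal eigenbasis of the matrix on the left. Its $j$th eigenvalue is the average of the numbers $\epsilon+d_n$ with weights $|(\vec U\vec w_j)_n|^2$. Apply Jensen's inequality and sum over $j$.
\end{IEEEproof}

\subsection{Capacity at Every SNR}

\begin{theorem}\label{thm:gap}
Let $\ell=\ln(1+\rho)$, $\omega=\alpha\ln(e/\alpha)$, and
\[
 C_\star(\rho)=(1-\alpha)\,C\coh(\rho)+\ln\frac{1+\ell}{1+(1-\alpha)\ell}.
\]
In the sparse Rayleigh model, for all $1\le S\le L\le N$, all priors and all $\rho>0$,
\[
 C_\star(\rho)-4\omega\ \le\ C(\rho)\ \le\ C_{\mc L}(\rho)\ \le\ C_\star(\rho)+2\omega .
\]
\end{theorem}

\begin{IEEEproof}
Put $\beta=\alpha\ell/(1+\ell)$. The second term of $C_\star$ is $\Lambda=-\ln(1-\beta)$.

\emph{Upper bound.} Write $\vec g=\sqrt{1-\alpha}\,\vec g'+\sqrt\alpha\,\vec g''$, where $\vec g'$ and $\vec g''$ are independent copies of $\vec g$ given $\mc L$. Reveal $W=(\mc L,\vec g')$ to the receiver. Since $W$ is independent of $\vec x$, this cannot decrease the mutual information.

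Given $\vec x$ and $W$, the output is Gaussian with covariance $\vec I+\rho\Diag(\vec x)\vec F_i\vec F_i\herm\Diag(\vec x)\herm$. Every diagonal entry of $\vec F_i\vec F_i\herm$ equals $\alpha$, so Lemma~\ref{lem:det} gives
\begin{equation}\label{eq:cond}
 \en(\vec y|\vec x,W)\ge N\ln\pi e+\alpha\sum_n\E\ln(1+\rho p_n).
\end{equation}

Let $b_n=\alpha+(1-\alpha)|g_n'|^2$. These variables are identically distributed, have mean one, and are independent of $\vec x$. Also $\E\{|y_n|^2|\vec x,W\}=1+\rho p_nb_n$. Two applications of Jensen's inequality give $\E\ln|y_n|^2\le\E\ln(1+\rho p_n)$. Bound $\en(y_n|W)$ by the cross-entropy with the density
\[
 \frac{|y|^{-2\beta}e^{-|y|^2/m}}{\pi\Gamma(1-\beta)m^{1-\beta}},\qquad m=\frac{1+\rho b_n}{1-\beta}.
\]
The result is
\[
 \en(y_n|W)\le\ln\big(\pi\Gamma(1-\beta)\big)+(1-\beta)\E\ln\frac{1+\rho b_n}{1-\beta}
 +\beta\E\ln(1+\rho p_n)+(1-\beta)\E\frac{1+\rho p_nb_n}{1+\rho b_n}.
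\]
By the power constraint, the last expectation averages to at most one over $n$. Sum over $n$, subtract \eqref{eq:cond}, and use $\beta\le\alpha$ to obtain
\[
 C_{\mc L}\le\ln\Gamma(1-\beta)-(1-\beta)\ln(1-\beta)-\beta+(1-\beta)\E\ln(1+\rho b_1).
\]
Now $\ln\Gamma(1-\beta)=\Lambda+\ln\Gamma(2-\beta)\le\Lambda$ and $-(1-\beta)\ln(1-\beta)\le\beta\le\alpha$. Moreover $(\alpha-\beta)\E\ln(1+\rho b_1)\le(\alpha-\beta)\ell=\beta$. Hence
\[
 C_{\mc L}\le\Lambda+\alpha+(1-\alpha)\E\ln(1+\rho b_1).
\]
The density of $|\zeta|^2$ is at most one, so
\[
 \E\ln(1+\rho b_1)-C\coh\le\E\ln\Big(1+\frac{\alpha}{|\zeta|^2}\Big)\le\int_0^1\ln\Big(1+\frac\alpha u\Big)du=(1+\alpha)\ln(1+\alpha)+\alpha\ln\frac1\alpha .
\]
Multiplied by $1-\alpha$, the right side is at most $\omega$. Thus $C_{\mc L}\le C_\star+\alpha+\omega\le C_\star+2\omega$.

\emph{Lower bound.} Let $\Ent_2$ be the binary entropy function. Then $\Ent(\mc L)\le\ln\binom NS\le N\Ent_2(\alpha)\le N\omega$, and conditioning on $\mc L$ gives
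\begin{equation}\label{eq:pen}
 \mi(\vec g;\vec y|\vec x)\le N\Ent_2(\alpha)+\sum_i\lambda_i\E\ln\det\big(\vec I+\rho\Diag(\vec p)\vec R_i\big).
\end{equation}
First take $\vec x\sim\mc{CN}(\vec0,\vec I)$. By concavity, each expectation in \eqref{eq:pen} is at most $S\ln(1+\rho/\alpha)\le S(\ell+\ln\frac1\alpha)$. Concavity of the logarithm also gives $C\coh-\ell\ge\frac{\rho}{1+\rho}\E\ln|\zeta|^2\ge-\gamma$. So \eqref{eq:chain} yields
\begin{equation}\label{eq:gauss}
 \tfrac1N\mi(\vec x;\vec y)\ge(1-\alpha)C\coh-\alpha\gamma-\alpha\ln\tfrac1\alpha-\omega .
\end{equation}
If $\alpha\le3/4$, then $\Lambda\le-\ln(1-\alpha)\le1.85\alpha$, and \eqref{eq:gauss} gives $C_\star-C\le3.43\,\omega$.

Now let $\alpha>3/4$, so that $4\omega>3.86$. We have $C_\star\le(1-\alpha)\ell+\Lambda$. If $\ell\le4$, this is at most $1+\ln5<4\omega$, and there is nothing to prove.

For $\ell>4$, put $r=\ell/(1+(1-\alpha)\ell)$. Take i.i.d.\ inputs with uniform phase and with $t_n=\ln(1+\rho p_n)$ uniform on $[\ell-r,\ell]$. Then $p_n\le1$ and $\en(\sqrt\rho x_n)=\ln(\pi r)+\E t_1$. Discarding the noise gives
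\[
 \tfrac1N\mi(\vec x;\vec y|\vec g)\ge\ln r+\E t_1-1-\gamma .
\]

For $\vec s\ge\vec 0$, expand $\det(\vec I+\Diag(\vec s)\vec R_i)$ in principal minors of $\vec R_i$. As a function of one coordinate it has the form $a+bs_n$, and $0\le b\le a$ by Fischer's inequality and the unit diagonal. Hence $\det(\vec I+\Diag(\vec s)\vec R_i)/\prod_n(1+s_n)$ is nonincreasing in each $s_n$. Lowering every $s_n=\rho p_n$ to $e^{\ell-r}-1$ shows that
\[
 \tfrac1N\E\ln\det\big(\vec I+\rho\Diag(\vec p)\vec R_i\big)\le\E t_1-(1-\alpha)(\ell-r)+\alpha\ln\tfrac1\alpha .
\]
Combining these bounds with \eqref{eq:chain} and \eqref{eq:pen}, we find
\begin{align*}
 C_\star-C&\le\ln(1+1/\ell)+(1-\alpha)r+(1+\gamma)+\alpha\ln\tfrac1\alpha+\Ent_2(\alpha)\\
 &\le0.224+1+1.578+0.216+0.563<4\omega .
\end{align*}
\end{IEEEproof}

The error never exceeds $4$ nats. As $S/N\to0$, the theorem gives
\[
 C(\rho)=(1-S/N)\,C\coh(\rho)+o(1)
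\]
uniformly in $\rho$, $L$ and the prior. For $S<N$, the second term of $C_\star$ saturates at $\ln\frac1{1-\alpha}$, so the $\ln\ln\rho$ term allowed by \eqref{eq:LV} is absent.

\subsection{The High-SNR Expansion}

Call coordinate $n$ \emph{free} for a covariance matrix $\vec R$ if the $n$th standard basis vector lies in the range of $\vec R$. Equivalently, the $n$th entry of a $\mc{CN}(\vec0,\vec R)$ vector is not a linear function of the other entries.

In this subsection, $\vec g\sim\mc{CN}(\vec0,\vec R_i)$ given $\iota=i$, where the finite label $\iota$ has probabilities $\lambda_i$. We assume that the $\vec R_i$ have unit diagonal, common rank $S$, distinct ranges and no free coordinates. The sparse Rayleigh model with $S<N$ is such a mixture, with $\iota=\mc L$, because the projections $\vec F_i\vec F_i\herm$ have diagonal $\alpha<1$.

Write $\vec R_i=\vec A_i\vec A_i\herm$ with $\vec A_i\in\Complex^{N\times S}$, and put $\vec G_i(\vec x)=\vec A_i\herm\Diag(\vec p)\vec A_i$. Let $\mc P$ be the set of input laws with $\E\|\vec x\|^2\le N$ and $\E\ln p_n>-\infty$ for all $n$. On $\mc P$ define
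\[
 \Theta(\vec x)=\en(\vec x\odot\vec g)-N\ln\pi e-\sum_i\lambda_i\E\ln\det\vec G_i(\vec x),
\]
where $\en=-\infty$ if there is no density. This is a concave function of the input law, and it does not involve $\rho$.

\begin{theorem}\label{thm:offset}
The function $\Theta$ attains a finite maximum $\Theta_{\max}$ on $\mc P$, and as $\rho\to\infty$,
\[
 C(\rho)=\Big(1-\frac SN\Big)\ln\rho+\frac{\Theta_{\max}-\Ent(\iota)}{N}+o(1).
\]
\end{theorem}

\begin{IEEEproof}
Put $\epsilon=1/\rho\le1$ and $\vec z_\epsilon=\vec x\odot\vec g+\sqrt\epsilon\,\vec v$. Since $\en(\vec y|\vec x)=\en(\vec y|\vec x,\iota)+\mi(\iota;\vec y|\vec x)$, every input satisfies
\begin{equation}\label{eq:id}
 \mi(\vec x;\vec y)-(N-S)\ln\rho=\en(\vec z_\epsilon)-N\ln\pi e-\sum_i\lambda_i\E\ln\det\big(\epsilon\vec I+\vec G_i(\vec x)\big)-\mi(\iota;\vec z_\epsilon|\vec x).
\end{equation}

\emph{Lower bound.} Fix an input in $\mc P$. We have $\en(\vec z_\epsilon)\ge\en(\vec x\odot\vec g)$ and $\mi(\iota;\vec z_\epsilon|\vec x)\le\Ent(\iota)$. By monotone convergence, the lower limit of \eqref{eq:id} is at least $\Theta(\vec x)-\Ent(\iota)$. For i.i.d.\ Gaussian inputs this is finite, because $\en(\vec x\odot\vec g)\ge\en(\vec x)-N\gamma$.

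\emph{Upper bound.} Factor $\vec A_i=\vec U_i\vec B_i$, where $\vec U_i$ has orthonormal columns and $\vec B_i$ is invertible. Let $\tau_{i,n}=[\vec U_i\vec U_i\herm]_{nn}$. No coordinate is free, so we may choose $\beta$ with $\max_{i,n}\tau_{i,n}<\beta<1$.

Let $q$ be the probability density on $\Complex^N$ proportional to $\prod_n|z_n|^{-2\beta}e^{-|z_n|}$. Given $\vec x$, the $n$th entry of $\vec z_\epsilon$ is $\mc{CN}(0,p_n+\epsilon)$. Therefore \eqref{eq:id} equals
\begin{equation}\label{eq:id2}
 \E\Psi_\epsilon(\vec x)-\KL(\vec z_\epsilon\|q)-\mi(\iota;\vec x,\vec z_\epsilon),
\end{equation}
where, for a constant $a_1$,
\[
 \Psi_\epsilon(\vec x)=a_1+\sum_n\Big[\beta\ln(p_n+\epsilon)+\tfrac{\sqrt\pi}{2}\sqrt{p_n+\epsilon}\Big]-\sum_i\lambda_i\ln\det\big(\epsilon\vec I+\vec G_i(\vec x)\big).
\]
In the same way, $\Theta(\vec x)=\E\Psi_0(\vec x)-\KL(\vec x\odot\vec g\|q)$ on $\mc P$.

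Since $\vec B_i\herm\vec B_i\preceq N\vec I$, we have
\[
 \epsilon\vec I+\vec G_i(\vec x)\succeq N^{-1}\vec B_i\herm\big(\epsilon\vec I+\vec U_i\herm\Diag(\vec p)\vec U_i\big)\vec B_i .
\]
Put $\delta_n=\beta-\sum_i\lambda_i\tau_{i,n}\in(0,1)$. Lemma~\ref{lem:det} and $\ln^+u\le\sqrt u$ then give, for a constant $a_2$,
\begin{equation}\label{eq:coercive}
 \Psi_\epsilon(\vec x)\le a_2+2\sum_n\sqrt{p_n+1}-\sum_n\delta_n\ln^-(p_n+\epsilon).
\end{equation}

Choose $\rho_j\to\infty$ and inputs $\vec x_j$ along which \eqref{eq:id} tends to the upper limit of $NC(\rho)-(N-S)\ln\rho$. This limit exceeds $-\infty$ by the first part. By \eqref{eq:id2} and \eqref{eq:coercive}, it is finite and the quantities $\E\ln^-(p_{j,n}+\epsilon_j)$ stay bounded.

The power constraint makes the input laws tight. Passing to a subsequence and using Skorokhod's representation, we may assume that $\vec x_j\to\vec x$ almost surely, with $(\iota,\vec g,\vec v)$ independent of all the inputs. By Fatou's lemma the law of $\vec x$ lies in $\mc P$. In particular, $\vec x$ almost surely has no zero entry.

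We pass to the limit in each term of \eqref{eq:id2}. First, $\Psi_{\epsilon_j}(\vec x_j)\to\Psi_0(\vec x)$ almost surely. By \eqref{eq:coercive} the positive parts are bounded in $L^2$, so $\limsup_j\E\Psi_{\epsilon_j}(\vec x_j)\le\E\Psi_0(\vec x)$.

Second, $\vec z_{\epsilon_j}\to\vec x\odot\vec g$ almost surely. Relative entropy, and hence mutual information, is lower semicontinuous under weak convergence \cite{Posner}. The two subtracted terms thus have lower limits at least $\KL(\vec x\odot\vec g\|q)$ and $\mi(\iota;\vec x,\vec x\odot\vec g)$.

Finally, $(\vec x,\vec x\odot\vec g)$ determines $\vec g$. In turn $\vec g$ determines $\iota$ almost surely, since the ranges of the $\vec R_i$ are distinct and have equal dimension. So the last mutual information equals $\Ent(\iota)$.

The upper limit is therefore at most $\Theta(\vec x)-\Ent(\iota)$. Together with the lower bound, this shows that the limit exists and that $\vec x$ maximizes $\Theta$.
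\end{IEEEproof}

An unknown support leaves the pre-log factor unchanged, but it can cost its full entropy in the constant term.

\begin{corollary}\label{cor:shift}
In the sparse Rayleigh model, let $S<N$ and suppose that the possible supports are cyclic shifts of one set. If $C_0(\rho)$ is the capacity for that set as a fixed support, then $C(\rho)=C_0(\rho)-\Ent(\mc L)/N+o(1)$.
\end{corollary}
\begin{IEEEproof}
A shift multiplies each $g_n$ by a fixed phase, so $\det\vec G_i(\vec x)$ does not depend on $i$. Multiplying the $x_n$ by independent uniform phases preserves these determinants and cannot decrease $\en(\vec x\odot\vec g)$. For the resulting inputs, the law of $\vec x\odot\vec g$ does not depend on the prior. Hence neither does $\Theta_{\max}$.
\end{IEEEproof}

Take $S=1$ and $L=N-1$. At high SNR, a deterministic prior and a uniform prior give capacities that differ by $\ln(N-1)/N$, which is asymptotic to $\omega$ as $N\to\infty$. So the error in Theorem~\ref{thm:gap} cannot be reduced to $o(\omega)$ by any formula in $\alpha$ and $\rho$ alone.

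The next result covers the whole model of \cite{DB}. It shows that free coordinates are the only source of a $\ln\ln\rho$ term.

\begin{corollary}\label{cor:R}
Let $\vec g\sim\mc{CN}(\vec0,\vec R)$, where $\vec R$ has unit diagonal, rank $Q$, and $f$ free coordinates, listed last. Put $N'=N-f$, and let $\sigma_n^2$ be the variance of $g_n$ given $g_1,\dots,g_{n-1}$. Then
\[
 NC(\rho)=(N-Q)\ln\frac{N\rho}{N'}+\Theta'_{\max}+f(\ln\ln\rho-1-\gamma)-\sum_{n>N'}\ln\sigma_n^2+o(1).
\]
Here $\Theta'_{\max}$ is the constant of Theorem~\ref{thm:offset} for $(g_1,\dots,g_{N'})$, and the first two terms are omitted if $N'=0$.
\end{corollary}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\section{Arbitrary Fading Laws}

We now drop every assumption on $\vec g$ in \eqref{eq:freq} except $\E\|\vec g\|^2<\infty$. Define
\[
 \Phi(\rho)=\frac1N\sum_n\E\ln(1+\rho|g_n|^2),\qquad J(\rho)=\frac1N\mi(\vec g;\sqrt\rho\,\vec g+\vec v).
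\]
Thus $\Phi$ is the coherent rate at uniform power, and $J$ is the information that an all-pilot block gives about the channel.

\begin{theorem}\label{thm:law}
For every $N$, every such fading law and every $\rho>0$,
\[
 \Phi(\rho)-J(\rho)\ \le\ C(\rho)\ \le\ \Phi(\rho)-J(\rho)+\ln\big(1+\Phi(\rho)\big)+4.1 .
\]
Under the peak constraint $|x_n|\le1$, the same holds with the lower bound reduced by $1$.
\end{theorem}

\begin{IEEEproof}
\emph{Lower bounds.} Let $j(\vec s)=\mi\big(\vec g;(\sqrt{s_n}g_n+v_n)_n\big)$, so that $\mi(\vec g;\vec y|\vec x)=\E j(\rho\vec p)$. The mutual information of a scalar Gaussian channel is nondecreasing and concave in its SNR \cite{GSV}. Conditioning on the other outputs shows that $j$ has both properties in each coordinate.

For $\vec x\sim\mc{CN}(\vec0,\vec I)$, apply Jensen's inequality to one $p_n$ at a time to get $\E j(\rho\vec p)\le NJ$. Then \eqref{eq:chain} gives $C\ge\Phi-J$.

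For inputs i.i.d.\ uniform on the unit disc, $\E j(\rho\vec p)\le NJ$ by monotonicity. The entropy power inequality gives $\mi(\vec x;\vec y|\vec g)\ge\sum_n\E\ln(1+\rho|g_n|^2/e)\ge N(\Phi-1)$.

\emph{Upper bound.} Fix an input and put $s_n=\rho p_n$. With fresh noise $\vec v'$, introduce the extra observations
\[
 y_n'=\sqrt{\max(\rho-s_n,0)}\,g_n+v_n'.
\]
Given $\vec x$, the pair $(y_n,y_n')$ observes $g_n$ at SNR $\max(s_n,\rho)\ge\rho$. Hence $\mi(\vec g;\vec y,\vec y'|\vec x)\ge NJ$. Since $\en(\vec y|\vec x)=N\ln\pi e+\mi(\vec g;\vec y|\vec x)$, it follows that
\begin{equation}\label{eq:topup}
 \mi(\vec x;\vec y)+NJ\le\en(\vec y)-N\ln\pi e+\mi(\vec g;\vec y'|\vec x,\vec y).
\end{equation}

Define the discrete variable $U_n=(B_n,Z_n)$ by
\[
 U_n=\begin{cases}\big(1,\lfloor\ln(1+s_n|g_n|^2)\rfloor\big)&\text{if }s_n|g_n|^2\ge1,\\[2pt]
 \big(0,\lfloor\ln(1+\rho|g_n|^2)\rfloor\big)&\text{otherwise.}\end{cases}
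\]
The vector $\vec U$ is a function of $(\vec x,\vec g)$. Conditioning both terms of \eqref{eq:topup} on it costs
\[
 \mi(\vec U;\vec y)+\mi(\vec U;\vec y'|\vec x,\vec y)\le\mi(\vec U;\vec y)+\Ent(\vec U|\vec y)=\Ent(\vec U).
\]
Consequently,
\begin{equation}\label{eq:single}
 \mi(\vec x;\vec y)+NJ\le\sum_n\Big\{\Ent(U_n)+\big[\en(y_n|U_n)-\ln\pi e\big]+\big[\en(y_n'|x_n,y_n,U_n)-\ln\pi e\big]\Big\}.
\end{equation}
Put $T_n=\ln(1+\max(s_n,\rho)|g_n|^2)$. We bound the two brackets by Gaussian entropies, treating the two values of $B_n$ separately.

On $B_n=1$, we have $\E\{|y_n|^2|U_n\}\le e^{Z_n+1}$. The first bracket thus contributes at most $Z_n+1\le1+\ln(2s_n|g_n|^2)$. For the second, subtract from $y_n'$ the multiple of $y_n$ that cancels $g_n$. What remains is Gaussian noise of variance $\max(1,\rho/s_n)$, given $(x_n,U_n)$. The two contributions sum to at most $1+\ln2+T_n$.

On $B_n=0$, we have $\E\{|y_n|^2|U_n\}\le2$ and $\E\{|y_n'|^2|U_n\}\le e^{Z_n+1}$. The sum is again at most $1+\ln2+T_n$.

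Next, $0\le Z_n\le T_n$, and the geometric law maximizes entropy for a given mean. So $\Ent(U_n)\le\ln2+1+\ln(1+\E T_n)$. Also $T_n\le\ln(1+\rho|g_n|^2)+p_n/e$, so the average of $\E T_n$ over $n$ is at most $\Phi+1/e$. Substituting in \eqref{eq:single} and using concavity,
\[
 C+J\le\Phi+\ln(1+\Phi)+2+2\ln2+\tfrac1e+\ln\big(1+\tfrac1e\big).
\]
The constant is less than $4.1$.
\end{IEEEproof}

The lower bound is exact for an unfaded channel. By \eqref{eq:iid}, i.i.d.\ Rayleigh fading meets the upper bound to within a constant, so the coefficient of $\ln(1+\Phi)$ cannot be lowered.

Because the constants do not depend on $N$, the theorem also handles memory across blocks. Let $\{\vec g^{(k)}\}$ be stationary with finite second moments. We define $C(\rho)$ as the upper limit, as $K\to\infty$, of the maximal mutual information per channel use over $K$ blocks. Let
\[
 \nu=\frac1N\sum_n\Pr\{g_n^{(1)}\ne0\},\qquad
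 d(m)=\lim_{K\to\infty}\frac{\Ent(\lfloor m\vec g^{(1)}\rfloor,\dots,\lfloor m\vec g^{(K)}\rfloor)}{2KN\ln m},
\]
where real and imaginary parts are rounded separately. The lower and upper limits $\underline d$ and $\overline d$ of $d(m)$ as $m\to\infty$ are the information dimension rates of Geiger and Koch \cite{GK}, taken per real coordinate.

\begin{corollary}\label{cor:dim}
Under either the average or the peak constraint,
\[
 \liminf_{\rho\to\infty}\frac{C(\rho)}{\ln\rho}=\nu-\overline d,\qquad
 \limsup_{\rho\to\infty}\frac{C(\rho)}{\ln\rho}=\nu-\underline d .
\]
\end{corollary}
\begin{IEEEproof}
Apply Theorem~\ref{thm:law} to $K$ blocks, viewed as one vector. Then $\Phi$ does not depend on $K$, and $\Phi/\ln\rho\to\nu$ by dominated convergence.

For $\vec u\in\Complex^s$ with finite second moment, put $\vec w=\sqrt\rho\,\vec u+\vec v$ and $\vec k=\lfloor\sqrt\rho\,\vec u\rfloor$. Then
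\[
 \mi(\vec u;\vec w)-\Ent(\vec k)=\mi(\vec u;\vec w|\vec k)-\Ent(\vec k|\vec w).
\]
Given $\vec k$, each entry of $\sqrt\rho\,\vec u$ lies in a unit square, so $\mi(\vec u;\vec w|\vec k)\le s\ln\frac32$. If $\vec e$ is independent and uniform on the product of unit squares, then $\Ent(\vec k|\vec w)\le\en(\vec k+\vec e-\vec w)\le s\ln(5\pi e/3)$. Hence
\begin{equation}\label{eq:quant}
 \big|\mi(\vec u;\sqrt\rho\,\vec u+\vec v)-\Ent(\lfloor\sqrt\rho\,\vec u\rfloor)\big|\le3s .
\end{equation}
Taking $s=KN$ and letting $K\to\infty$ gives $C(m^2)/\ln m^2=\nu-d(m)+o(1)$. Monotonicity of $C$ in $\rho$ completes the proof.
\end{IEEEproof}

R\'enyi \cite{Renyi} showed that a vector with a density and finite second moment has full information dimension. By \eqref{eq:quant}, such a $\vec u\in\Complex^s$ satisfies
\begin{equation}\label{eq:renyi}
 \mi(\vec u;\sqrt\rho\,\vec u+\vec v)=(s+o(1))\ln\rho .
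\end{equation}
Since $\vec F$ is unitary, $NJ=\mi(\vec h;\sqrt{\rho N}\,\vec h+\vec v)$, and conditioning on $\mc L$ changes this by at most $\Ent(\mc L)$. Two consequences for independent blocks follow.
\begin{itemize}
\item Let the support have random size, and let the active taps have any joint density with finite second moment, given the support. Each $g_n$ is then almost surely nonzero when $\mc L\neq\emptyset$, and the pre-log factor is
\[
 \Pr\{\mc L\ne\emptyset\}-\frac{\E|\mc L|}{N}.
\]
\item In the sparse Rayleigh model, replace the inactive taps by independent $\mc{CN}(0,\rho^{-\theta})$ variables, where $0\le\theta\le1$. Theorem~\ref{thm:law} is uniform in the law, so the pre-log factor is $1-\big(S+(1-\theta)(L-S)\big)/N$.
\end{itemize}

\section{Transmission Without a Cyclic Prefix}\label{sec:prefix}

We return to \eqref{eq:time} with sparse Rayleigh taps and consider two variants. With a \emph{free prefix}, the samples $x^{(k)}[-L+1],\dots,x^{(k)}[N-1]$ are arbitrary with mean total energy at most $N+L-1$, and the prefix duration is still not counted. With \emph{no prefix}, a single stream of unit average power is sent, so that $x^{(k)}[-l]=x^{(k-1)}[N-l]$ and there is no overhead.

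\begin{theorem}\label{thm:prefix}
\begin{enumerate}
\item[(a)] With a free prefix and $N\ge L+S-1$, the pre-log factor is $1-S/N$.
\item[(b)] With no prefix and $N\ge L+S-1$, the pre-log factor is at most $1-S/N$. Equality holds if every possible support contains tap $0$.
\item[(c)] With a free prefix, $S=L$ and $N<L+S-1$, the pre-log factor $1-(S-1)/N$ is achievable.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
\emph{Converse for (a) and (b).} Consider one block whose $N+L-1$ input samples have mean energy at most $2N$. Reveal the support $\{l_1>\dots>l_S\}$ to the receiver. With $\vec X=(x[n-l_j])_{n,j}\in\Complex^{N\times S}$,
\[
 \en(\vec y|\vec x)=N\ln\pi e+\E\ln\det(\vec I+\rho\vec X\herm\vec X/S).
\]
For $1\le i,j\le S$, put $m_{ij}=L-2+i-l_j$. These indices lie in $\{0,\dots,N-1\}$ because $N\ge L+S-1$, and they increase strictly in both $i$ and $j$.

Form the $S\times S$ matrix $\vec Y=(y[m_{ij}])$. Since convolution commutes with shifts, $\vec Y=\sqrt\rho\,\vec T\vec X+\vec V$, where $T_{in}=h[L-2+i-n]$ and $V_{ij}=v[m_{ij}]$. The matrix $\E\vec T\herm\vec T$ is diagonal with entries at most one, and $\E\vec V\herm\vec V=S\vec I$. By concavity of $\ln\det$,
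\begin{equation}\label{eq:Y}
 \E\ln|\det\vec Y|^2\le\E\ln\det(S\vec I+\rho\vec X\herm\vec X)=\en(\vec y|\vec x)+O(1).
\end{equation}

Let $w_1,\dots,w_S$ be the pivots of Gaussian elimination on $\vec Y$, so that $\det\vec Y=\prod_jw_j$. By monotonicity of the indices, $w_j$ equals $y[m_{jj}]$ minus a function of earlier outputs. In particular, $w_j$ is $v[m_{jj}]$ plus an independent variable. Its density is therefore at most $1/\pi$, which shows inductively that the pivots are well defined and gives $\E\ln^-|w_j|^2\le1$.

The middle term of \eqref{eq:Y} is $O(\ln\rho)$, so $\E\big|\ln|w_j|^2\big|=O(\ln\rho)$ for every $j$. Polar coordinates and the Laplace maximum-entropy bound now give
\[
 \en(w_j)\le\ln\pi+\E\ln|w_j|^2+\en(\ln|w_j|^2)\le\E\ln|w_j|^2+\ln\ln\rho+O(1).
\]
Expand $\en(\vec y)$ by the chain rule in time order. The term at $m_{jj}$ is at most $\en(w_j)$. Each of the other $N-S$ terms is at most $\ln\rho+O(1)$. By \eqref{eq:Y},
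\[
 \mi(\vec x;\vec y)\le(N-S)\ln\rho+S\ln\ln\rho+O(1),
\]
uniformly in the input. This is the converse for (a).

In (b), the output blocks are conditionally independent given their input windows, and each sample lies in at most two windows. The same bound follows by summing over blocks and using concavity of the capacity-cost function.

\emph{Achievability for (a) and (b).} For (a), use a cyclic prefix and \eqref{eq:gauss}, which holds for every $\alpha$. For (b), send an i.i.d.\ $\mc{CN}(0,1)$ stream over $K$ blocks. The channel matrix is lower triangular with diagonal entries $h^{(k)}[0]$, so $\mi(\vec x;\vec y|\vec h)\ge KN(\ln(\rho/S)-\gamma)$. Also $\mi(\vec h;\vec y|\vec x)\le K\Ent(\mc L)+KS\ln(1+\rho N/S)$, because $\E\vec X\herm\vec X\preceq N\vec I$ in each block. Now apply \eqref{eq:chain} with $\vec h$ in place of $\vec g$.

\emph{Part (c).} Put $r=N-L+1$. The hypothesis gives $r<L$ and $2r\le N$. Send $x[n]=a\sum_{j=1}^rz_j^n$, where the $z_j$ are independent and uniform on $\{1\le|z|\le2\}$ and $a$ normalizes the energy. Then $\vec X$ has bounded entries and rank at most $r$, so $\en(\vec y|\vec x)\le r\ln\rho+O(1)$.

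The outputs are $y[n]=\sqrt\rho\,u_n+v[n]$, where $u_n=\sum_jc_jz_j^n$ and $c_j=a\sum_lh[l]z_j^{-l}$. Given distinct $z_j$, the vector $\vec c$ is a nondegenerate Gaussian, so $(\vec z,\vec c)$ has a density.

The map $(\vec z,\vec c)\mapsto(u_0,\dots,u_{2r-1})$ has the confluent Vandermonde Jacobian $\pm\prod_jc_j\prod_{i<j}(z_i-z_j)^4$, which is nonzero almost everywhere. So $(u_0,\dots,u_{2r-1})$ has a density, and \eqref{eq:renyi} gives $\en(\vec y)\ge(2r-o(1))\ln\rho$. Thus $\mi(\vec x;\vec y)\ge(r-o(1))\ln\rho$, and $r/N=1-(S-1)/N$.
\end{IEEEproof}

For a fading block of $N+L-1$ samples, \cite{KS} notes that a cyclic prefix yields the pre-log factor $\frac{N-S}{N+L-1}$ once its overhead is counted. If tap $0$ is always active, part (b) shows that the optimum is $1-\frac{S}{N+L-1}$.

Part (c) shows that the cyclic prefix can be restrictive even when its overhead is ignored. For $S=L=3$ and $N=4$, a free prefix achieves $1/2$ where a cyclic one gives $1/4$.

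\section{Conclusion}

We determined the capacity of the sparse Rayleigh channel at every SNR to within $4\alpha\ln(e/\alpha)$ nats, and at high SNR to within $o(1)$. For arbitrary fading, capacity equals the coherent rate minus the information rate of the noisy fading, up to a double-logarithmic term. The pre-log factor $1-S/N$ is the special case in which the fading has information dimension $S/N$ per coordinate.

Some questions remain open. The constant $\Theta_{\max}$ is characterized exactly, but we have no closed form for it in general. We have not determined the pre-log factor without a cyclic prefix when $N<L+S-1$, or that of the prefix-free stream for general support priors. We have also not treated receivers that do not know the fading statistics.

\appendix[Proof of Corollary~\ref{cor:R}]

\begin{IEEEproof}
The null vectors of $\vec R$ vanish on the free coordinates, and each other coordinate is nonzero in some null vector. So the covariance of $(g_1,\dots,g_{N'})$ has nullity $N-Q$ and no free coordinate, and Theorem~\ref{thm:offset} applies to it. Also $0<\sigma_n^2\le1$ for $n>N'$. Let primes denote the first $N'$ coordinates. Then
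\begin{equation}\label{eq:split}
 \mi(\vec x;\vec y)=\mi(\vec x';\vec y')+\sum_{n>N'}\mi(\vec x;y_n|\vec y_{<n}).
\end{equation}

\emph{Upper bound.} Since $\E\|\vec x'\|^2\le N$, Theorem~\ref{thm:offset} bounds the first term by $(N-Q)\ln(N\rho/N')+\Theta'_{\max}+o(1)$. For $n>N'$,
\[
 \mi(\vec x;y_n|\vec y_{<n})\le\en(y_n)-\en(y_n|\vec x,\vec g_{<n})
 =\mi(x_n;y_n)+\E\ln\frac{1+\rho p_n}{1+\rho p_n\sigma_n^2}.
\]
The last expectation is at most $-\ln\sigma_n^2$. By \eqref{eq:iid} at SNR $N\rho$, we have $\mi(x_n;y_n)\le\ln\ln\rho-1-\gamma+o(1)$.

\emph{Lower bound.} Let $\vec x'$ be a maximizer from Theorem~\ref{thm:offset}, with its power multiplied by $(N-f/\ln\rho)/N'$. By the first part of that proof, $\mi(\vec x';\vec y')$ attains the bound above up to $o(1)$.

Take the remaining inputs independent, with uniform phase and with $p_n$ log-uniform on $[\rho^{-1}\ln\rho,\,1/\ln\rho]$. The power constraint holds. For $n>N'$, conditioning on $\vec g$, $\vec v$ and the other inputs gives
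\[
 \en(y_n|\vec y_{<n})\ge\ln(\pi\rho)+\E\ln p_n+\ln(\ln\rho-2\ln\ln\rho)-\gamma .
\]
Let $e_n\in[\sigma_n^2,1]$ be the variance of $g_n$ given $(\vec x,\vec y_{<n})$. Since $\rho p_n\ge\ln\rho$,
\[
 \en(y_n|\vec x,\vec y_{<n})\le\ln(\pi e\rho)+\E\ln p_n+\E\ln(e_n+1/\ln\rho).
\]
Every $\rho p_m$ tends to infinity in probability, so $e_n\to\sigma_n^2$ in probability. By bounded convergence, the last expectation tends to $\ln\sigma_n^2$. Hence the $n$th term of \eqref{eq:split} is at least $\ln\ln\rho-1-\gamma-\ln\sigma_n^2+o(1)$.
\end{IEEEproof}

\end{document}
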